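\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbf{T}^n}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\gS}{\nabla_{\!S}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}
\begin{center}
{\Large\bf A mathematical analysis of the Hamiltonian\\ finite element method for water waves:\\[0.5ex] the discrete Rayleigh--Taylor condition}
\end{center}
\begin{center}
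Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the method for fully nonlinear water waves obtained by restricting Luke's Lagrangian to finite element spaces. It conserves energy and contains no filter or dissipation. We determine when it is stable, for splines of any degree $r\ge1$ on uniform periodic meshes, for two- and three-dimensional flows over a smooth bottom, and without smallness assumptions. The answer is given by an explicit discrete Rayleigh--Taylor coefficient, in which the vertical acceleration is measured along the numerical group velocity. If this coefficient is positive, the method converges with order $r+1$, and with order $2r$ to the projection of the exact solution. If it is negative at one point, the linearized method is unstable. This happens for arbitrarily small Stokes waves on a sufficiently strong current, so the Hamiltonian structure does not imply stability. One additional term in the Hamiltonian restores convergence, with the same orders, for every smooth wave that satisfies the physical Rayleigh--Taylor condition.
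\end{abstract}

\section{Introduction}
This paper concerns gravity waves at the free surface of an ideal fluid in irrotational motion. We write $t$ for time, $x\in\T=(\R/\Z)^n$ with $n=1,2$ for the horizontal position, and $z$ for the height. The fluid lies between a fixed bottom $z=b(x)$ and the surface $z=\zeta(x,t)$, and $g>0$ is the acceleration of gravity. J.~C.~Luke~\cite{Luke} showed that the equations of motion are the Euler--Lagrange equations of the integral of the pressure, regarded as a functional of $\zeta$ and of the velocity potential. Restricting both unknowns to finite element spaces, on a mesh that follows the surface, gives a finite-dimensional Hamiltonian system. We call it the Hamiltonian finite element method. Methods of this kind were developed by J.~W.~Kim and K.~J.~Bai~\cite{KB}, by E.~Gagarina, V.~R.~Ambati, J.~J.~W.~van der Vegt and O.~Bokhove~\cite{GAVB}, and by F.~Brink, F.~Izs\'ak and J.~J.~W.~van der Vegt~\cite{BIV}.

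Computations of nonlinear waves are prone to grid-scale ``sawtooth'' oscillations, which since M.~S.~Longuet-Higgins and E.~D.~Cokelet~\cite{LC} have usually been removed by smoothing. The Hamiltonian method is reported in~\cite{GAVB,BIV} to be stable in computations, and this is credited to its variational structure. Conservation of energy, however, controls neither the slope of the surface nor the difference of two solutions. To our knowledge it has remained open whether the method is stable about nonlinear waves, and whether it converges. We settle this question on uniform meshes. The answer depends on the wave.

\paragraph{Comparison with the Kakinuma model}
Our approach comes from the work of V.~Duch\^ene and T.~Iguchi~\cite{DI} on the Kakinuma model, which builds on T.~Iguchi~\cite{Ig}. There the potentials in Luke's Lagrangian are restricted to polynomials in $z$, and nothing is discretized horizontally. Three ideas of~\cite{DI} are used here. The restricted equations are accurate to about twice the order of the ansatz. Their linearization pairs a skew-symmetric form with a symmetric one, and the latter is an energy under a stability condition that belongs to the model and differs from the physical one. Finally, the error is estimated through the stability of the model rather than that of the exact equations. In~\cite{DI} the order of the model is fixed and the depth tends to zero. Here the depth is fixed and the dimension of the spaces tends to infinity. The main new difficulty is that these spaces are not invariant under multiplication or differentiation.

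\paragraph{Comparison with other numerical methods}
For boundary integral methods, convergence was proved by J.~T.~Beale, T.~Y.~Hou and J.~Lowengrub~\cite{BHL96} in two dimensions, and by J.~T.~Beale~\cite{Be} and T.~Y.~Hou and P.~Zhang~\cite{HZ} in three. These works concern deep water, and the schemes are filtered or corrected so as to reproduce the cancellations of the exact problem. Finite elements for nonlinear potential flow go back to G.~X.~Wu and R.~Eatock Taylor~\cite{WE}; see~\cite{WXX} for a recent method. Their instabilities were studied numerically by I.~Robertson and S.~Sherwin~\cite{RS} and by A.~P.~Engsig-Karup, C.~Eskilsson and D.~Bigoni~\cite{EEB}, who use over-integration and a filter. Error estimates are known for the equations linearized at rest~\cite{VT} and for depth-averaged models such as the Serre equations~\cite{ADM}. Splines were used for the linear problem in~\cite{AMT}.

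\paragraph{Description of the results}
Let $(u,w)$ be the horizontal and vertical velocity at the surface. The water wave problem is well posed under the Rayleigh--Taylor condition
\begin{equation}\label{RT}
a:=g+(\partial_t+u\cdot\nabla)w>0;
\end{equation}
see S.~Wu~\cite{Wu} and D.~Lannes~\cite{La}. For splines of degree $r$ and mesh size $h$, we find that $a$ must be replaced by a function of the grid frequency $\theta\in[-\pi,\pi]^n$:
\[
\fa=g+\Bigl(\partial_t+\sum_jm'(\theta_j)u_j\partial_j\Bigr)w+\cdots.
\]
Here $m(\theta)/h$ is the modified wave number of the Galerkin derivative, so that $m'(\theta_j)u_j$ is a numerical group velocity (see~\cite{Tr}). The omitted terms are explicit and Galilean invariant. One has $m'(0)=1$ but $m'(\pi)=-(2r+1)$: sawtooth modes travel upstream, and feel a different effective gravity.

\begin{theorem}[Sharp stability condition]\label{I1}
The method is linearly stable about a smooth wave if $\min\fa>0$. It is linearly unstable if \eqref{RT} holds and $\min\fa<0$.
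\end{theorem}

\begin{theorem}[Convergence]\label{I2}
If $\min\fa>0$, the numerical solution converges uniformly with order $r+1$. Its distance to the projection of the exact solution is $O(h^{2r})$.
\end{theorem}

\begin{corollary}\label{I3}
The method is unstable about small Stokes waves carried by a strong enough current. With an additional term in the Hamiltonian, it converges to any smooth wave satisfying \eqref{RT}.
\end{corollary}

\begin{remark}\rm
The precise statements are Theorems~\ref{T.stab} and~\ref{T.conv} and Corollary~\ref{C.main}. Time is kept continuous, integrals are exact, and the horizontal mesh is uniform. We do not decide the borderline case $\min\fa=0$. Instability means that the amplification of perturbations is unbounded as $h\to0$. We do not prove a growth rate, nor divergence from exactly prepared data.
\end{remark}

\paragraph{Structures of the method}
The linearized water wave equations become symmetric in Alinhac's good unknown~\cite{Al,BHL93,La}, which is formed by multiplying the surface perturbation by the vertical velocity. This product leaves the finite element space. By superapproximation~\cite{NS}, projecting it back costs $O(h)$. The energy contains one derivative of this error, which therefore contributes at leading order and turns $a$ into $\fa$. Convergence follows from linear stability, from consistency of order $2r$ (known for linear problems from V.~Thom\'ee and B.~Wendroff~\cite{TW}), and from a corrector in the manner of G.~Strang~\cite{St}. Instability follows from a virial identity of Chetaev's type.

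\paragraph{Outline}
Section~\ref{S2} sets up the equations and the method, and Section~\ref{S3} states the results. Consistency is proved in Section~\ref{S4}. Section~\ref{S5} gives energy estimates for the linearized method, and Section~\ref{S6} identifies the energy and proves the stability theorem. Section~\ref{S7} proves convergence.

\paragraph{Notation}
We put $S=\T\times(0,1)$, with coordinates $(x,s)$, and $\nabla=\nabla_x$, $\gS=(\nabla,\partial_s)$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\T)$ or $L^2(S)$. The norm of $L^\infty L^2$ is $\sup_x\|f(x,\cdot)\|_{L^2(0,1)}$. Translation by $h$ in $x_j$ is $\tau_j$, and $\delta_j=h^{-1}(\tau_j-1)$. Operators in $x$ act on functions on $S$ for each $s$. Smooth means $C^\infty$. The constants in $\lesssim$ and $O(\cdot)$ are independent of small $h$ and of $t$, and $o(1)$ refers to $h\to0$, uniformly in $t$.

\section{The basic equations and the finite element method}\label{S2}
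\subsection{Equations in stretched coordinates}
Let $b$ be smooth, $H=\zeta-b>0$ and $\sigma=b+sH$. The map $(x,s)\mapsto(x,\sigma)$ sends $S$ onto the fluid domain. We allow a constant current $c\in\R^n$: the potential is $c\cdot x+\Phi$, where $\Phi$ is periodic and is regarded as a function on $S$. The vertical and horizontal velocities are
\[
W=H^{-1}\partial_s\Phi,\qquad U=c+\nabla\Phi-W\nabla\sigma,
\]
and $\psi,u,w$ are the traces of $\Phi,U,W$ at $s=1$. With $\bm c=(c,0)$, the energy of a state $Y=(\zeta,\Phi)$ is
\[
E(Y)=\frac12\int_SA(\zeta)(\bm c+\gS\Phi)\cdot(\bm c+\gS\Phi)+\frac g2\|\zeta\|^2,\quad
A(\zeta)=\begin{pmatrix}HI&-\nabla\sigma\\-\nabla\sigma^{\rm T}&\frac{1+|\nabla\sigma|^2}H\end{pmatrix}.
\]
It is a smooth function on $\{H>0\}$ with respect to
\[
\br Y:=\|\zeta\|_{W^{1,\infty}}+\|\gS\Phi\|_{L^\infty L^2}.
\]
Up to a time derivative and a constant, Luke's Lagrangian is $(\psi,\partial_t\zeta)-E(Y)$. Put $y=(\zeta,\psi)$ and $\Omega(y,y')=(\zeta,\psi')-(\psi,\zeta')$. The water wave equations are then
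\begin{equation}\label{WW}
\Omega(\partial_ty,y')=dE(Y)[Y']\quad\text{for all }Y'=(\zeta',\Phi'),\quad y'=(\zeta',\Phi'|_{s=1}).
\end{equation}

\subsection{The finite element method}
Fix an integer $r\ge1$, and let $1/h$ be an integer. Let $X_h$ be the space of periodic tensor-product splines of degree $r$ and class $C^{r-1}$, spanned by the translates over $h\Z^n$ of the centred B-spline. Let $P$ be the $L^2$-projection onto $X_h$. The potential is sought in $V_h=X_h\otimes Z_h$, where $Z_h\subset H^1(0,1)$ has finite dimension. We assume one of the following.
\begin{enumerate}
\item[(H1)] $r=1$, and $Z_h$ consists of the continuous piecewise affine functions on a uniform mesh of size $\varrho h$, with $\varrho>0$ fixed.
\item[(H2)] $r\ge2$, and $Z_h$ contains the constants. There are a linear map $\Pi$ into $Z_h$, a function $\ell_h\in Z_h$ and a fixed $k_0$ such that
\begin{equation}\label{Z}
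\begin{cases}
(\Pi f)(1)=f(1),&\|f-\Pi f\|_{L^2}+h\|f-\Pi f\|_{H^1}\lesssim h^{r+1}\|f\|_{C^{k_0}},\\
\ell_h(1)=1,&\|\ell_h\|_{L^2}+h\|\ell_h\|_{H^1}\lesssim h^{1/2}.
\end{cases}
\end{equation}
\end{enumerate}
Case (H1) is the usual bilinear or trilinear element. It satisfies \eqref{Z} with nodal interpolation for $\Pi$. Case (H2) covers continuous elements of degree $r$ on any vertical mesh of size $O(h)$, and also the Isobe--Kakinuma choice of all polynomials of degree at most $1/h$.

We fix $\kappa\ge0$ and put $j_h(\zeta)=\sum_j\|(\tau_j-1)^r\zeta\|^2$. The method is the Euler--Lagrange system of
\[
(\psi,\partial_t\zeta)-E(Y)-\tfrac\kappa2j_h(\zeta),\qquad Y\in X_h\times V_h.
\]
The choice $\kappa=0$ is the plain restriction of Luke's Lagrangian.

\subsection{Hamiltonian structures}
Given $y=(\zeta,\psi)$, let $Y(y)$ minimize $E$ among the states with surface $\zeta$ and trace $\psi$. For $y\in X_h^2$, let $Y_h(y)$ be the minimizer within $X_h\times V_h$. Put
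\[
\sH(y)=E(Y(y)),\qquad \sH_h(y)=E(Y_h(y))+\tfrac\kappa2j_h(\zeta).
\]
Define vector fields by $\Omega(\cF(y),\cdot)=d\sH(y)$ and, on $X_h^2$, by $\Omega(\cF_h(y),\cdot)=d\sH_h(y)$. Then \eqref{WW} is V.~E.~Zakharov's system $\partial_ty=\cF(y)$ \cite{Za}, and the method is the ordinary differential equation
\begin{equation}\label{FEM}
\partial_ty_h=\cF_h(y_h),\qquad y_h(0)=Py(0).
\end{equation}
It conserves $\sH_h$ and $\int\zeta_h$.

\section{Statements of the main results}\label{S3}
We begin with consistency. A \emph{smooth family} is a pair $(b,y)$, with $H>0$, that depends smoothly on $x$ and on a parameter $\lambda$ in a compact box. Estimates for a smooth family depend on it only through a lower bound on $H$ and bounds on its derivatives.

\begin{theorem}\label{T.cons}
Assume {\rm(H1)} or {\rm(H2)}. For smooth $y$ with $H>0$ and small $h$, there is a smooth $R_h(y)$ such that
\[
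\cF_h(Py)=P\bigl(\cF(y)+h^{2r}R_h(y)\bigr).
\]
Along a smooth family, every derivative of $R_h(y)$ in $(x,\lambda)$ is bounded uniformly in $h$.
\end{theorem}

From now on, $y(t)$ is a smooth solution of \eqref{WW} on $[0,T]$ with $H>0$. To define its discrete Rayleigh--Taylor coefficient, put
\[
B(\xi)=\Bigl(\frac{\sin(\xi/2)}{\xi/2}\Bigr)^{r+1},\qquad
\beta(\xi)=B(\xi)\Bigl(\sum_{l\in\Z}B(\xi+2\pi l)^2\Bigr)^{-1/2}
\]
for $\xi\in\R$, and $\beta(\xi)=\prod_j\beta(\xi_j)$ for $\xi\in\R^n$. Write $\theta^l=\theta+2\pi l$, and set
\begin{align*}
m(\theta)&=\sum_{l\in\Z}\theta^l\beta(\theta^l)^2&&(\theta\in\R),\\
\mu(\theta,\gamma)&=\min_{\nu\in\R}\sum_{l\in\Z^n}|\theta^l|^2\bigl(\gamma\cdot\nabla\beta(\theta^l)-\nu\beta(\theta^l)\bigr)^2&&(\theta,\gamma\in\R^n).
\end{align*}
Under (H2) let $\Gamma_j=0$. Under (H1) let
\[
\Gamma_j=\frac1{12}\int_0^1s^2\,\partial_sW\bigl(2\partial_j^2\Phi-2sW\partial_j^2\zeta+\varrho^2H\partial_sW\bigr)\,ds.
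\]
The coefficient is
\begin{align}\label{def-a}
\fa(x,t,\theta)={}&g+\partial_tw+\sum_jm'(\theta_j)u_j\partial_jw+H\int_0^1\mu(\theta,s\nabla W)\,ds\\
&+\sum_j\Gamma_j\frac{6(1-\cos\theta_j)}{2+\cos\theta_j}+\kappa\sum_j\Bigl(2\sin\frac{\theta_j}2\Bigr)^{2r}.\nonumber
\end{align}
It is continuous, $2\pi$-periodic in $\theta$, independent of $h$, and equal to $a$ at $\theta=0$.

\begin{remark}\label{R.pi}\rm
At odd multiples of $\pi$ one has $\beta'(\xi)=-(r+1)\beta(\xi)/\xi$. Hence $m'(\pi)=-(2r+1)$. For $n=1$, $r\ge2$ and $\kappa=0$, the sawtooth mode thus has the coefficient
\[
\fa(x,t,\pi)=a-2(r+1)u\,\partial_xw+(r+1)^2H\int_0^1s^2(\partial_xW)^2\,ds.
\]
In all cases with $\kappa=0$, the difference $\fa-a$ is quadratic in the velocity. So $\fa>0$ for waves and currents that are small in a smooth norm.
\end{remark}

Perturbations are measured in a discrete form of the $L^2\times H^{1/2}$ norm of the good unknown. For $V=(\eta,\Xi)\in X_h\times V_h$, put $\|V\|^2=\|\eta\|^2+\|\Xi\|_{H^1(S)}^2$. We call $V$ a \emph{lift} of $v=(\eta,\chi)$ if $\Xi|_{s=1}=\chi$, and we let $\|v\|_h$ be the least norm of a lift. For $\dot y=(\eta,\dot\psi)\in X_h^2$ put
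\[
|\dot y|_t=\bigl\|\bigl(\eta,\dot\psi-P(w(t)\eta)\bigr)\bigr\|_h.
\]
The linearized method is
\begin{equation}\label{LIN}
\partial_t\dot y=d\cF_h(Py(t))\dot y.
\end{equation}
For an interval $I$, let $\mathcal A_h(I)$ be the supremum of $|\dot y(t)|_t/|\dot y(t')|_{t'}$ over its nonzero solutions and over $t'\le t$ in $I$.

\begin{theorem}\label{T.stab}
Assume {\rm(H1)} or {\rm(H2)}.
\begin{enumerate}
\item[\rm(i)] If $\fa>0$ for all $x$, $\theta$ and $t\in[0,T]$, then $\mathcal A_h([0,T])$ is bounded as $h\to0$.
\item[\rm(ii)] If $a>0$ on $\T\times[0,T]$ and $\fa(x_0,t_0,\theta_0)<0$ at some point with $t_0<T$, then $\mathcal A_h([t_0,t_1])\to\infty$ as $h\to0$, for every $t_1\in(t_0,T]$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T.conv}
Under the assumptions of Theorem~{\rm\ref{T.stab}(i)}, there are $h_0,C>0$ such that for $h\le h_0$ the solution of \eqref{FEM} exists on $[0,T]$ and satisfies
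\[
\|y_h-Py\|_{W^{1,\infty}}\le Ch^{2r},\quad \|y_h-y\|_{L^\infty}\le Ch^{r+1},\quad \br{Y_h(y_h)-Y(y)}\le Ch^r.
\]
\end{theorem}

\begin{corollary}\label{C.main}
Assume {\rm(H1)} or {\rm(H2)}, and let $a>0$ on $\T\times[0,T]$.
\begin{enumerate}
\item[\rm(i)] There is $\kappa_0\ge0$ such that Theorem~{\rm\ref{T.conv}} applies for every $\kappa\ge\kappa_0$.
\item[\rm(ii)] Let the bottom be flat, $\nabla w(\cdot,0)\not\equiv0$ and $\kappa\ge0$. Then Theorem~{\rm\ref{T.stab}(ii)} applies to the same wave carried by a suitable additional current.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), the coefficient with $\kappa=0$ is positive near $\theta=0$ by continuity. On the rest of $[-\pi,\pi]^n$, the factor of $\kappa$ in \eqref{def-a} has a positive lower bound.

For (ii), replace $c$ by $c+c'$ and $(\zeta,\Phi)$ by their values at $x-c't$. After adding a function of $t$ to $\Phi$, this is again a solution. At $t=0$ the coefficient $a$ is unchanged, and $\fa$ changes by $\sum_j(m'(\theta_j)-1)c_j'\partial_jw$. If $\theta_j=\pi$ and the other component of $\theta$, if any, is zero, the change is $-2(r+1)c_j'\partial_jw$. It can be made arbitrarily negative at a point where $\partial_jw\ne0$.
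\end{proof}

Any nontrivial Stokes wave of small amplitude satisfies the hypotheses of (ii).

\section{Consistency of the method; proof of Theorem~\ref{T.cons}}\label{S4}
\subsection{Results on spline spaces}
We recall some classical facts; see~\cite{TW} and \cite[Section~5.4]{Da}. The integer translates of the inverse Fourier transform of $\beta$ form an orthonormal basis of the cardinal splines. This function and its gradient decay exponentially. Hence $P$ acts on periodic functions through a kernel $h^{-n}k(x/h,x'/h)$ on $\R^n\times\R^n$, with
\[
|k(X,X')|+|\nabla_Xk(X,X')|\lesssim e^{-|X-X'|/C}.
\]
It commutes with $\tau_j$ and reproduces polynomials of degree at most $r$ in each variable. Taylor's formula and Schur's test show that $P$ is bounded on $H^1$ and $W^{1,\infty}$ and that, for smooth $\gamma$,
\begin{gather}
\|f-Pf\|_{L^\infty}+h\|\nabla(f-Pf)\|_{L^\infty}\lesssim h^{r+1}\|f\|_{W^{r+1,\infty}},\label{approx}\\
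\|[P,\gamma]f\|+h\|\nabla[P,\gamma]f\|\lesssim h\|f\|.\label{super}
\end{gather}
For $f\in X_h$ we have $\|\partial_jf\|\lesssim\|\delta_jf\|\lesssim h^{-1}\|f\|$ and $\|f\|_{W^{1,\infty}}\lesssim h^{-n/2}\|f\|_{H^1}$. For $f\in V_h$,
\begin{equation}\label{sob}
\|\gS f\|_{L^\infty L^2}\lesssim\min\Bigl\{h^{-n/2}\|\gS f\|,\ \sum_{|\alpha|\le2}\|\delta^\alpha\gS f\|\Bigr\}.
\end{equation}
Indeed, $\gS f$ is a polynomial in $x$ on each cell, so its supremum there is bounded by its quadratic mean. This gives the first bound. The second follows from the Sobolev inequality on the lattice, applied to the sequence of restrictions of $\gS f$ to the cells.

The Bloch waves
\[
e_\theta(x)=\sum_l\beta(\theta^l)e^{i\theta^l\cdot x/h},\qquad\theta\in2\pi h\Z^n\bmod2\pi,
\]
form an orthonormal basis of the complexification of $X_h$. We have $Pe^{i\theta^l\cdot x/h}=\beta(\theta^l)e_\theta$, and so $P\partial_je_\theta=ih^{-1}m(\theta_j)e_\theta$. The function $m$ is odd, periodic and analytic. Thus $im(\theta)=\sum_kd_ke^{ik\theta}$, with real and exponentially decaying $d_k=-d_{-k}$. The operator
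\[
\sD_j=h^{-1}\sum_{k\in\Z}d_k\tau_j^k
\]
is skew-adjoint on $L^2$, commutes with derivatives, and equals $P\partial_j$ on $X_h$.

\subsection{The second variation of the energy}
\begin{lemma}\label{L.hess}
For any state $Y$ and any $\dot Y=(\eta,\varphi)$, put $p=\gS\varphi-W\gS(s\eta)$. Then
\begin{equation}\label{hess1}
d^2E(Y)[\dot Y,\dot Y]=\int_S\bigl\{Ap\cdot p+2U\cdot(\eta\nabla\varphi-s\,\partial_s\varphi\nabla\eta)\bigr\}+g\|\eta\|^2.
\end{equation}
If $Y=Y(y)$ with $y$ smooth, put $\omega=sW$ and $\varphi^*=\varphi-\omega\eta$. Then
\begin{equation}\label{hess2}
d^2E(Y)[\dot Y,\dot Y]=\int_SA\gS\varphi^*\cdot\gS\varphi^*+2(\eta,u\cdot\nabla\varphi^*|_{s=1})+((g+u\cdot\nabla w)\eta,\eta).
\end{equation}
\end{lemma}

\begin{proof}
In this proof derivatives are taken in the physical variables $X=(x,z)$. The variation displaces points vertically by $\rho=s\eta$. Put $\bm V=(U,W)$ and $\bm p=\nabla_X\varphi-W\nabla_X\rho$, and let $\bm p_z$ be the last component of $\bm p$. By the chain rule, the new velocity is $\bm V+\bm p-\bm p_z\nabla_X\rho/(1+\rho_z)$. The volume element is multiplied by $1+\rho_z$. The new kinetic energy density is therefore
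\[
\frac{1+\rho_z}2|\bm V+\bm p|^2-\bm p_z(\bm V+\bm p)\cdot\nabla_X\rho+\frac{\bm p_z^2|\nabla_X\rho|^2}{2(1+\rho_z)}.
\]
Twice its quadratic part is $|\bm p|^2+2U\cdot(\rho_z\nabla_x\varphi-\varphi_z\nabla_x\rho)$. Returning to $S$ gives \eqref{hess1}.

If $Y=Y(y)$, then $U_z=\nabla_xW$ and $\nabla_x\cdot U=-W_z$. Hence
\[
I(\rho,f):=U\cdot(\rho_z\nabla_xf-f_z\nabla_x\rho)+\rho\nabla_XW\cdot\nabla_Xf
=\partial_z(\rho U\cdot\nabla_xf)-\nabla_x\cdot(\rho f_zU).
\]
Since $\rho=0$ on the bottom, the integral of $I(\rho,f)$ is $(\rho|_{s=1},u\cdot\nabla f|_{s=1})$. With $\varphi=\varphi^*+W\rho$, the expression found above equals $|\nabla_X\varphi^*|^2+2I(\rho,\varphi^*)+I(\rho^2,W)$. This gives \eqref{hess2} for smooth variations, and by density for those used below.
\end{proof}

The next lemma is well known~\cite{BHL93,La}.

\begin{lemma}\label{L.lin}
Let $y$ be a smooth solution with $a>0$. The equation $\partial_t\dot y=d\cF(y)\dot y+f$ is uniquely solvable in $C^\infty$, forward and backward in time. Bounded sets of data and sources give bounded sets of solutions.
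\end{lemma}

\begin{proof}
By \eqref{hess2}, the unknowns $\eta$ and $\chi=\dot\psi-w\eta$ satisfy
\[
\partial_t\eta+\nabla\cdot(u\eta)-G\chi=f_1,\qquad\partial_t\chi+u\cdot\nabla\chi+a\eta=f_2-wf_1.
\]
The Dirichlet-to-Neumann map $G$ is a nonnegative self-adjoint elliptic pseudodifferential operator of order one, smooth in $t$. So $(\sqrt a\,\eta,(1+G)^{1/2}\chi)$ solves a first order pseudodifferential system with scalar principal symbol $iu\cdot\xi$, whose operator is skew-adjoint modulo order zero. Such symmetric hyperbolic systems are well posed in every Sobolev space \cite[Chapter~IV]{Ta}.
\end{proof}

\subsection{Elliptic estimates and completion of the proof}
We use the following observation twice. Include the horizontal translations of $(b,y)$ among the parameters of a smooth family. All our constructions commute with $\tau_j$. Therefore $\delta^\alpha$ of any constructed quantity is an average of its derivatives of order $|\alpha|$ with respect to these parameters.

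\begin{lemma}\label{L.ell}
Along a smooth family, put $Y=Y(y)$ and $Y_*=Y_h(Py)$. For all multi-indices $\alpha,\alpha'$ we have $\br{\delta^\alpha\partial_\lambda^{\alpha'}(Y_*-Y)}\lesssim h^r$.
\end{lemma}

\begin{proof}
The potential of $Y_*$ is $P\Pi\Phi+\Phi^0$, where $\Phi^0\in V_h$ vanishes at $s=1$. By \eqref{Z} and \eqref{approx}, the state $(P\zeta,P\Pi\Phi)$ satisfies the required bound. For $\varphi\in V_h$ vanishing at $s=1$,
\begin{equation}\label{Phi0}
\int_SA(P\zeta)\gS\Phi^0\cdot\gS\varphi=\int_S\bm f\cdot\gS\varphi,
\end{equation}
where $\bm f=A(\zeta)(\bm c+\gS\Phi)-A(P\zeta)(\bm c+\gS P\Pi\Phi)$. All $\lambda$-derivatives of $\bm f$ are $O(h^r)$ in $L^2$, and those of $A(P\zeta)$ are bounded. Differentiating \eqref{Phi0} gives $\|\gS\partial_\lambda^{\alpha'}\Phi^0\|\lesssim h^r$ by induction. The observation above gives the same bound for $\delta^\alpha\partial_\lambda^{\alpha'}\Phi^0$, and \eqref{sob} concludes.
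\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.cons}]
Put $r_h=\cF_h(Py)-P\cF(y)\in X_h^2$. We first estimate it by duality. Given a smooth $y'=(\eta',\psi')$, let $Y'=(\eta',\omega\eta'+\varphi')$, where $\varphi'$ is the harmonic extension of $\psi'-w\eta'$ with zero flux through the bottom. Let $Y_h'$ be obtained from $Y'$ by applying $P$ to the surface and $P\Pi$ to the potential. As $Y$ and $Y_*$ are minimizers,
\[
\Omega(r_h,y')=(dE(Y_*)-dE(Y))[Y_h']+\kappa j_h(P\zeta,P\eta').
\]
The last term is $O(h^{2r})$, because $\tau_j-1=h\delta_j$. With $\dot Y=Y_*-Y$, the first term is
\[
d^2E(Y)[\dot Y,Y']+d^2E(Y)[\dot Y,Y_h'-Y']+\int_0^1(1-\varepsilon)\,d^3E(Y+\varepsilon\dot Y)[\dot Y,\dot Y,Y_h']\,d\varepsilon.
\]
The second and third terms here are $O(h^{2r})$ by Lemma~\ref{L.ell}. By \eqref{hess2} and the choice of $\varphi'$, the first has the form $(P\zeta-\zeta,f_1)+(P\psi-\psi,f_2)$ with smooth $f_1,f_2$. We may replace $f_i$ by $f_i-Pf_i$, so it is $O(h^{2r+2})$.

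These identities can be differentiated in $\lambda$ with $y'$ fixed, and every factor keeps its order. On the fixed domain $S$, the harmonic extension depends smoothly on $\lambda$ as an operator between fixed Sobolev spaces. So the number of derivatives of $y'$ that is needed does not grow. Using the translations again, we obtain an integer $k$, independent of $\alpha$ and $\alpha'$, such that
\[
|(\delta^\alpha\partial_\lambda^{\alpha'}r_h,y')|\lesssim h^{2r}\|y'\|_{C^k}.
\]
Take for $y'$ the exponentials $e^{i\xi\cdot x}$ with $\xi\in2\pi\Z^n$ and $h\xi\in(-\pi,\pi]^n$. On them the symbol of $\delta_j$ has modulus comparable to $|\xi_j|$. Hence $|(\partial_\lambda^{\alpha'}r_h,e^{i\xi\cdot x})|\lesssim h^{2r}(1+|\xi|)^{-N}$ for every $N$. Since $\beta$ has a positive lower bound on $[-\pi,\pi]^n$, the function
\[
R_h(y)=h^{-2r}\operatorname{Re}\sum_{h\xi\in(-\pi,\pi]^n}\beta(h\xi)^{-2}(r_h,e^{i\xi\cdot x})\,e^{i\xi\cdot x}
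\]
has the stated bounds. It satisfies $h^{2r}PR_h(y)=r_h$.
\end{proof}

\section{Uniform energy estimates}\label{S5}
Let $Y=Y(y(t))$ and $Y_*=Y_h(Py(t))$. The symbols $A,U,W,u,w$ and $\omega=sW$ refer to the exact solution.

\subsection{Analysis of linearized equations}
To $\dot Y=(\eta,\varphi)\in X_h\times V_h$, with $\varphi|_{s=1}=\dot\psi$, we associate the discrete good unknowns
\[
V=(\eta,\Xi),\quad\Xi=\varphi-P((\Pi\omega)\eta),\qquad v=(\eta,\chi),\quad\chi=\dot\psi-P(w\eta).
\]
Then $V$ is a lift of $v$ and $|\dot y|_t=\|v\|_h$. At fixed $t$, the map $\dot y\mapsto v$ preserves $\Omega$. The trace theorem and the lifts $\chi$ and $\chi\ell_h$ give
\begin{equation}\label{norms}
\|\eta\|+\|\chi\|_{H^{1/2}}\lesssim\|v\|_h\lesssim\|\eta\|+\min\{\|\chi\|_{H^1},h^{-1/2}\|\chi\|\}.
\end{equation}
The exact good unknown is $\varphi^*=\Xi+J\eta$, where
\begin{equation}\label{J}
J\eta=[P,\omega]\eta+P((\Pi\omega-\omega)\eta).
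\end{equation}
In $H^1(S)$ the first term is $O(\|\eta\|)$ and the second is $O(h^r\|\eta\|)$, by \eqref{super} and \eqref{Z}.

For a state $\tilde Y$ with $\br{\tilde Y-Y}\lesssim h$, define a symmetric form $Q[\tilde Y]$ by
\[
d^2E(\tilde Y)[\dot Y,\dot Y]+\kappa j_h(\eta)+(\partial_tw\,\eta,\eta)=Q[\tilde Y](V,V)+2(\eta,u\cdot\nabla\chi).
\]
By \eqref{hess2},
\begin{align}\label{Q}
Q[Y](V,V)={}&\int_SA\gS(\Xi+J\eta)\cdot\gS(\Xi+J\eta)\\
&+(a\eta,\eta)+2(\eta,u\cdot\nabla[P,w]\eta)+\kappa j_h(\eta).\nonumber
\end{align}
Let $\tilde A=A+A^\flat$, $U+U^\flat$ and $W+W^\flat$ be the quantities attached to $\tilde Y$. The vector $p=(p_x,p_s)$ of Lemma~\ref{L.hess} for $Y$ is
\[
p=\gS(\Xi+J\eta)+s\eta\gS W,\qquad\|p\|\lesssim\|V\|.
\]
Moreover $\eta\nabla\varphi-s\partial_s\varphi\nabla\eta=\eta p_x-sp_s\nabla\eta$. Hence \eqref{hess1} gives
\begin{align}\label{Qdiff}
(Q[\tilde Y]-Q[Y])(V,V)=\int_S\bigl\{&A^\flat p\cdot p-2W^\flat\tilde Ap\cdot\gS(s\eta)\\
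&+(W^\flat)^2\tilde A\gS(s\eta)\cdot\gS(s\eta)+2U^\flat\cdot(\eta p_x-sp_s\nabla\eta)\bigr\}.\nonumber
\end{align}
Each factor $U^\flat$ or $W^\flat$ multiplies $\eta$ or $\nabla\eta$, which do not depend on $s$. So its $L^\infty L^2$ norm suffices, and $\|\nabla\eta\|\lesssim h^{-1}\|\eta\|$. It follows that $Q[\tilde Y]$ is uniformly bounded and that, for two such states,
\begin{equation}\label{Lip}
|(Q[\tilde Y_1]-Q[\tilde Y_2])(V,V)|\lesssim h^{-1}\br{\tilde Y_1-\tilde Y_2}\,\|V\|^2.
\end{equation}

On the lifts of zero, $Q[\tilde Y]=\int\tilde A\gS\Xi\cdot\gS\Xi$ is uniformly coercive. So $Q[\tilde Y]$ attains a minimum $q[\tilde Y](v,v)$ among the lifts of $v$, at a lift of norm $O(\|v\|_h)$. The minimizer for one state is a competitor for the other. Hence \eqref{Lip} also holds for $q$, with $\|v\|_h$ in place of $\|V\|$. If $\tilde Y=Y_h(\tilde y)$, the Hessian of $\sH_h$ at $\tilde y$ is obtained from $d^2E(\tilde Y)+\kappa j_h$ by the same minimization. Thus
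\begin{equation}\label{schur}
d^2\sH_h(\tilde y)[\dot y,\dot y]+(\partial_tw\,\eta,\eta)=q[\tilde Y](v,v)+2(\eta,u\cdot\nabla\chi).
\end{equation}

Write $q=q[Y_*]$. Since $\Omega(\partial_t\dot y,\dot y')=\Omega(\partial_tv,v')-(\partial_tw\,\eta,\eta')$, equation \eqref{LIN} is equivalent to
\begin{equation}\label{sym}
\Omega((\partial_t+\cT)v,v')=q(v,v')\quad\text{for all }v'\in X_h^2,
\end{equation}
where $\cT(\eta,\chi)=(P\nabla\cdot(u\eta),P(u\cdot\nabla\chi))$.

\subsection{Energy estimates}
The following estimate holds whatever the sign of $\fa$.

\begin{proposition}\label{P.energy}
Every solution of \eqref{sym} satisfies
\[
\Bigl|\frac d{dt}q(v,v)\Bigr|+\Bigl|\frac d{dt}\|\chi\|^2\Bigr|\lesssim\|v\|_h^2.
\]
\end{proposition}

\begin{proof}
Taking $v'=(\chi,0)$ in \eqref{sym} gives the second bound. Taking $v'=(\partial_t+\cT)v$ gives $q(v,v')=0$, and so
\[
\frac d{dt}q(v,v)=(\partial_tq)(v,v)-2q(v,\cT v).
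\]
Let $V$ be the minimizing lift of $v$. Then $\cT V:=(P\nabla\cdot(u\eta),P(u\cdot\nabla\Xi))$ is a lift of $\cT v$. With $Q=Q[Y_*]$, minimality gives $(\partial_tq)(v,v)=(\partial_tQ)(V,V)$ and $q(v,\cT v)=Q(V,\cT V)$. We must bound these two quantities by $\|V\|^2$.

Let $\cK$ be the class of operators $K$, between the spaces $L^2(\T)$ and $L^2(S)$, whose operator norms satisfy
\[
\|K\|+\|\partial_tK\|+h^{-1}\|[K,u_j]\|+h^{-1}\|[K,\tau_j]\|\lesssim1\qquad(1\le j\le n).
\]
It is stable under sums and products. It contains the following operators.
\begin{itemize}
\item $\tau_j$, $P$, $h\partial_jP$, and $[P,\gamma]$, $\partial_j[P,\gamma]$ for smooth $\gamma(x,s,t)$. For the kernel operators, commuting with $u_j$ multiplies the kernel by $u_j(x')-u_j(x)$. Commuting with $\tau_j$ gives zero or replaces $\gamma$ by $h\delta_j\gamma$.
\item Multiplication by $\gamma$ on $L^2(S)$, if $\gamma$, $\partial_t\gamma$ and $\delta_j\gamma$ are bounded.
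\item Multiplication by $\gamma$ from $L^2(\T)$ to $L^2(S)$, if $\gamma$, $\partial_t\gamma$ and $\delta_j\gamma$ are bounded in $L^\infty L^2$.
\end{itemize}
By Lemma~\ref{L.ell} and \eqref{Z}, the matrix $A(P\zeta)$ is of the second type. The functions $h^{-1}U^\flat$ and $h^{-1}W^\flat$ attached to $Y_*$ are of the third type, as are $h^{-1}(\Pi\omega-\omega)$ and $\partial_s(\Pi\omega-\omega)$. Therefore \eqref{J}, \eqref{Q} and \eqref{Qdiff} express $Q(V,V)$ as a finite sum of products $(LV,L'V)$, where $L$ and $L'$ have the form
\[
LV=K_0\eta+K_1\gS\Xi,\qquad K_0,K_1\in\cK.
\]
This proves the bound on $\partial_tQ$.

For $f\in X_h$ we have $P(u\cdot\nabla f)=u\cdot\sD f+\sum_j[P,u_j]\partial_jf$. By \eqref{super}, the inverse inequality and $\|\sD f\|\le\|\nabla f\|$, it follows that
\[
\|P\nabla\cdot(u\eta)-u\cdot\sD\eta\|+\|\gS P(u\cdot\nabla\Xi)-u\cdot\sD\,\gS\Xi\|\lesssim\|V\|.
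\]
For $K\in\cK$ we have $\|[K,\tau_j^k]\|\lesssim|k|h$, so $\|[K,\sD_j]\|\lesssim1$. As $\|\sD_j\|\lesssim h^{-1}$, the commutator $[K,u_j\sD_j]=[K,u_j]\sD_j+u_j[K,\sD_j]$ is bounded too. Consequently $L\cT V=u\cdot\sD\,LV+O(\|V\|)$. Since $\sD_j$ is skew-adjoint,
\[
(LV,L'\cT V)+(L\cT V,L'V)=\sum_j(LV,[u_j,\sD_j]L'V)+O(\|V\|^2)=O(\|V\|^2).
\]
Summing these terms bounds $Q(V,\cT V)$.
\end{proof}

\section{The discrete Rayleigh--Taylor condition; proof of Theorem~\ref{T.stab}}\label{S6}
\subsection{The leading part of the energy}
For a continuous $2\pi$-periodic function $\phi(\theta)$, let $\phi(-ih\nabla)$ be the Fourier multiplier with symbol $\phi(h\xi)$. It multiplies $e_\theta$ by $\phi(\theta)$ and commutes with $P$. Approximating $\phi$ uniformly by trigonometric polynomials shows that
\begin{equation}\label{comm}
\|[\phi(-ih\nabla),\gamma]\|=o(1)\quad\text{for smooth }\gamma.
\end{equation}
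We will see that $\fa$ is a finite sum $\sum_k\gamma_k(x,t)\phi_k(\theta)$ of such products. We put $\Op(\fa)=\sum_k\gamma_k\phi_k(-ih\nabla)$. Let $G_h(\chi)\ge0$ be the minimum of $\int A\gS\Xi\cdot\gS\Xi$ over the $\Xi\in V_h$ with trace $\chi$.

\begin{proposition}\label{P.symbol}
We have $q(v,v)=G_h(\chi)+(\Op(\fa)\eta,\eta)+o(1)\|v\|_h^2$.
\end{proposition}

The proof rests on two lemmas. Both use the bound
\begin{equation}\label{ibp}
\Bigl|\int_SF\,\partial_s\Xi\Bigr|\lesssim\|F\|_{H^1(0,1;H^{-1/2})}\|\Xi\|_{H^1(S)},
\end{equation}
which follows from integration by parts in $s$ and the trace theorem.

\begin{lemma}\label{L.sym1}
Let $\fa^0$ be \eqref{def-a} without the terms $\Gamma_j$. There is $\Xi_c\in V_h$, linear in $\eta$, with $\|\Xi_c\|_{H^1(S)}+h^{-1}\|\Xi_c|_{s=1}\|\lesssim\|\eta\|$ and
\[
Q[Y](V,V)=\int_SA\gS(\Xi+\Xi_c)\cdot\gS(\Xi+\Xi_c)+(\Op(\fa^0)\eta,\eta)+o(1)\|V\|^2.
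\]
\end{lemma}

\begin{proof}
\emph{Step 1: the commutator.} Let $M_j=h^{-1}[P,x_j]$. Its kernel is that of $P$ multiplied by $(x_j'-x_j)/h$. By Taylor's formula, for smooth $\gamma$,
\begin{equation}\label{taylor}
\Bigl\|[P,\gamma]\eta-h\sum_j\partial_j\gamma\,M_j\eta\Bigr\|_{H^1}\lesssim h\|\eta\|.
\end{equation}
On $\R^n$, with $\theta$ a continuous variable, we have
\[
h^{-1}x_je_\theta=-i\partial_{\theta_j}e_\theta+i\sum_l\partial_j\beta(\theta^l)e^{i\theta^l\cdot x/h}.
\]
The first term is a spline, so $P-1$ annihilates it. The second is annihilated by $P$, because $\sum_l\beta(\theta^l)^2=1$. Hence
\begin{equation}\label{M}
M_je_\theta=-i\sum_l\partial_j\beta(\theta^l)e^{i\theta^l\cdot x/h}.
\end{equation}
It follows that $2hP\partial_{j'}M_j$ multiplies $e_\theta$ by $\sum_l\theta^l_{j'}\,\partial_j(\beta^2)(\theta^l)$. This equals $m'(\theta_j)-1$ if $j'=j$, and $0$ otherwise. By \eqref{taylor} and \eqref{super},
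\begin{equation}\label{group}
2(\eta,u\cdot\nabla[P,w]\eta)=\Bigl(\Op\Bigl(\sum_j(m'(\theta_j)-1)u_j\partial_jw\Bigr)\eta,\eta\Bigr)+O(h)\|\eta\|^2.
\end{equation}

\emph{Step 2: removal of the Ritz projection.} Put
\[
\nu_j(\theta)=\frac{\sum_l|\theta^l|^2(\beta\,\partial_j\beta)(\theta^l)}{\sum_l|\theta^l|^2\beta(\theta^l)^2},\qquad\nu_j(0)=0.
\]
Near $\theta=0$, the numerator is $O(|\theta|^{2r+1})$ and the denominator is at least $|\theta|^2$. So $\nu_j$ is continuous, periodic and odd. Let $\Lambda_j=-i\nu_j(-ih\nabla)$ and $N_j=(M_j-\Lambda_j)P$. By \eqref{M},
\begin{equation}\label{orth}
(\nabla N_jf,\nabla f')=0\qquad(f\in L^2,\ f'\in X_h).
\end{equation}
The operators $N_j$ and $h\nabla N_j$ are bounded. By the kernel bounds and \eqref{comm}, their commutators with smooth functions are $o(1)$. The operator $(h\nabla N_{j'})^*h\nabla N_j$ multiplies $e_\theta$ by the continuous function
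\[
\mu_{jj'}(\theta)=\sum_l|\theta^l|^2\bigl((\partial_j\beta-\nu_j(\theta)\beta)(\partial_{j'}\beta-\nu_{j'}(\theta)\beta)\bigr)(\theta^l).
\]
The minimum defining $\mu(\theta,\gamma)$ is attained at $\nu=\sum_j\gamma_j\nu_j(\theta)$. So $\mu(\theta,\gamma)=\sum\mu_{jj'}(\theta)\gamma_j\gamma_{j'}$.

Now set
\[
f=h\sum_j\partial_j\omega\,N_j\eta,\qquad\Xi_c=h\sum_jP\bigl((\Pi\partial_j\omega)\Lambda_j\eta\bigr).
\]
The stated bounds on $\Xi_c$ hold by the inverse inequality. By \eqref{super} and \eqref{Z}, $\Xi_c$ differs from $h\sum_j\partial_j\omega\,\Lambda_j\eta$ by $O(h)\|\eta\|$ in $H^1(S)$. Together with \eqref{J} and \eqref{taylor}, this gives
\[
J\eta=\Xi_c+f+O(h)\|\eta\|\quad\text{in }H^1(S).
\]

\emph{Step 3: almost orthogonality.} Up to $O(h)\|\eta\|$, we have $\partial_sf=0$ and $\nabla f=\sum_j\partial_j\omega\,h\nabla N_j\eta$. For $\Xi'\in V_h$, therefore,
\[
\int_SA\gS f\cdot\gS\Xi'=\sum_j\int_SH\partial_j\omega\,h\nabla N_j\eta\cdot\nabla\Xi'-\int_S(\nabla\sigma\cdot\nabla f)\partial_s\Xi'+O(h)\|\eta\|\|\Xi'\|_{H^1}.
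\]
In the first term, commute $H\partial_j\omega$ through $h\nabla N_j$ and apply \eqref{orth} for each $s$. In the second, apply \eqref{ibp}, noting that $\|f\|_{H^1(0,1;H^{1/2})}\lesssim h^{1/2}\|\eta\|$ by interpolation. Both terms are $o(1)\|\eta\|\|\Xi'\|_{H^1}$. Commuting the coefficients in the same way, and using $\nabla\omega=s\nabla W$, we get
\[
\int_SA\gS f\cdot\gS f=\Bigl(\Op\Bigl(H\int_0^1\mu(\theta,s\nabla W)\,ds\Bigr)\eta,\eta\Bigr)+o(1)\|\eta\|^2.
\]
Finally, $j_h$ has the symbol $\sum_j(2\sin(\theta_j/2))^{2r}$. Inserting these results and \eqref{group} into \eqref{Q} proves the lemma.
\end{proof}

For $r=1$, the mesh-scale oscillations of the background $Y_*$ also contribute.

\begin{lemma}\label{L.sym2}
We have $(Q[Y_*]-Q[Y])(V,V)=\sum_j(\Gamma_jh\partial_j\eta,h\partial_j\eta)+o(1)\|V\|^2$.
\end{lemma}

\begin{proof}
Under (H2), the left side is $O(h^{r-1})\|V\|^2$ by \eqref{Lip} and Lemma~\ref{L.ell}. So assume (H1). Put $\vartheta(X)=X-\lfloor X\rfloor-\frac12$, $\vartheta_j=\vartheta(x_j/h)$ and $\vartheta_s=\vartheta(s/(\varrho h))$. On every cell of the mesh of $S$, each of these functions has mean $0$ and mean square $1/12$.

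\emph{Step 1: the background.} The projection of $x_j^2$ differs from its nodal interpolant by a constant. So Taylor's formula gives, for smooth $f$,
\[
\partial_j(Pf-f)=-h\vartheta_j\partial_j^2f+O(h^2),\qquad\partial_s(\Pi f-f)=-\varrho h\vartheta_s\partial_s^2f+O(h^2).
\]
Thus in \eqref{Phi0} we have $\bm f=h(\sum_j\vartheta_j\bm f_j+\vartheta_s\bm f_s)+O(h^2)$, with smooth $\bm f_j$ and $\bm f_s$. Within a cell, $\Phi^0$ has only mixed second derivatives. Their $L^2$ norms are bounded by $\sum_j\|\delta_j\gS\Phi^0\|\lesssim h$. Take $\varphi=\Phi^0$ in \eqref{Phi0} and use Poincar\'e's inequality on each cell. This gives $\|\gS\Phi^0\|^2\lesssim h^3$. By summation by parts and the proof of Lemma~\ref{L.ell},
\[
\|\delta^\alpha\gS\Phi^0\|^2\le\|\gS\Phi^0\|\,\|\delta^{2\alpha}\gS\Phi^0\|\lesssim h^{5/2}.
\]
So $\|\gS\Phi^0\|_{L^\infty L^2}\lesssim h^{5/4}$ by \eqref{sob}. Up to $O(h^{5/4})$ in $L^\infty L^2$, we conclude that
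\[
W^\flat=-\varrho h\vartheta_s\partial_sW,\qquad U_j^\flat=-h\vartheta_j\Upsilon_j-W^\flat\partial_j\sigma,\qquad\Upsilon_j:=\partial_j^2\Phi-\omega\,\partial_j^2\zeta.
\]

\emph{Step 2: the quadratic form.} Replace $W^\flat$ and $U^\flat$ by these expressions. Up to $O(h^{1/4})\|V\|^2$, the right side of \eqref{Qdiff} becomes
\begin{equation}\label{three}
\int_SsW^\flat(4p_s\nabla\sigma-2Hp_x)\cdot\nabla\eta+\int_Ss^2H(W^\flat)^2|\nabla\eta|^2+2\sum_j\int_Ss\Upsilon_j\,h\vartheta_j\partial_j\eta\,p_s.
\end{equation}
By \eqref{J}, $p=\gS\Xi+p^\eta+O(h)\|\eta\|$, where $p^\eta=\gS[P,\omega]\eta+s\eta\gS W$ is $O(\|\eta\|)$ in $C^1([0,1];L^2)$.

The first integral in \eqref{three} has the form $\int\vartheta_sF\cdot p$, with $\|F\|_{C^1([0,1];L^2)}\lesssim\|\eta\|$. The contributions of $p^\eta$, and of $\partial_s\Xi$, which is piecewise constant in $s$, are $O(h)\|V\|^2$ because $\vartheta_s$ has mean zero. For $\nabla\Xi$, freeze $F$ at the midpoint of each vertical cell $(s_i,s_{i+1})$. The integral over that cell becomes $\frac{\varrho h}{12}(F,\nabla\Xi(s_{i+1})-\nabla\Xi(s_i))$. Summation by parts bounds the total, including the freezing error, by
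\[
h\|F\|_{C^1([0,1];L^2)}\sup_s\|\nabla\Xi(s)\|\lesssim h^{1/2}\|V\|^2,
\]
where we used the inverse inequality in $s$. So the first integral is negligible.

In the second integral, $\vartheta_s^2$ may be replaced by its mean. This leaves $\frac{\varrho^2}{12}\int s^2H(\partial_sW)^2|h\nabla\eta|^2$.

In the third, $p_s=\partial_s\Xi+s\eta\,\partial_sW+O(h)\|\eta\|$. The function $h\vartheta_j\partial_j\eta$ has mean zero in $x_j$ on each cell. It is therefore $O(h)\|\eta\|$ in $H^{-1}$ and $O(h^{1/2})\|\eta\|$ in $H^{-1/2}$. By \eqref{ibp}, the contribution of $\partial_s\Xi$ is negligible. On a cell, $\eta$ is the sum of its mean in $x_j$ and $h\vartheta_j\partial_j\eta$. Freezing the smooth coefficients, what remains is $\frac16\sum_j\int s^2\Upsilon_j\,\partial_sW\,|h\partial_j\eta|^2+O(h)\|\eta\|^2$.

The last two results add up to the stated formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.symbol}]
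For $r=1$, the operator $(h\partial_jP)^*h\partial_jP$ multiplies $e_\theta$ by $6(1-\cos\theta_j)/(2+\cos\theta_j)$, the ratio of the stiffness and mass symbols. Also $[h\partial_jP,\Gamma_j]=O(h)$. The two lemmas therefore give
\[
Q[Y_*](V,V)=\int_SA\gS(\Xi+\Xi_c)\cdot\gS(\Xi+\Xi_c)+(\Op(\fa)\eta,\eta)+o(1)\|V\|^2.
\]
Minimize over the lifts of $v$. The minimizers of the left side and of the integral both have norm $O(\|v\|_h)$. So the formula holds with $G_h(\chi+\Xi_c|_{s=1})$ in place of $G_h(\chi)$. By \eqref{norms}, $\|(0,\Xi_c|_{s=1})\|_h\lesssim h^{1/2}\|\eta\|$, and the difference is negligible.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{T.stab}}
\begin{proof}[Proof of {\rm(i)}]
Let $\fa\ge2c_0>0$. Take a smooth partition of unity $\sum_i\varsigma_i^2=1$ on $\T$. By \eqref{comm},
\[
(\Op(\fa)\eta,\eta)=\sum_i(\Op(\fa)\varsigma_i\eta,\varsigma_i\eta)+o(1)\|\eta\|^2.
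\]
Choose the supports small, freeze the coefficients on each of them, and use Plancherel's theorem. This gives $(\Op(\fa)\eta,\eta)\ge c_0\|\eta\|^2$ for small $h$. By Poincar\'e's inequality, $G_h(\chi)+\|\chi\|^2$ is equivalent to $\|(0,\chi)\|_h^2$. So Proposition~\ref{P.symbol} shows that $q(v,v)+\|\chi\|^2$ is equivalent to $\|v\|_h^2$, uniformly in $t$ and small $h$. Proposition~\ref{P.energy} and Gronwall's inequality conclude.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Suppose that $\mathcal A_h([t_0,t_1])$ is bounded along a sequence $h\to0$. Since $a>0$, we have $\theta_0\notin2\pi\Z^n$. Choose lattice frequencies $\theta_h\to\theta_0$, and a nonzero smooth real function $\varsigma$ supported where $\fa(\cdot,t_0,\theta_0)<0$. The functions $f_h=P(\varsigma e_{\theta_h})=\varsigma e_{\theta_h}+O(h)$ tend weakly to zero in $L^2$. The function $|e_\theta|^2$ is $h$-periodic with mean one. So \eqref{comm} gives
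\[
(\Op(\fa)f_h,f_h)\to\int\varsigma^2\,\fa(x,t_0,\theta_0)\,dx<0\qquad\text{at }t=t_0.
\]
Take for $\eta_h$ the real or the imaginary part of $f_h$, whichever gives the smaller value of this form. Solve \eqref{sym} with $v(t_0)=(\eta_h,0)$. By Proposition~\ref{P.symbol}, $q(v,v)\le-2c_1<0$ at $t_0$ for small $h$, with $c_1$ independent of $h$.

By assumption, $\|v\|_h\lesssim1$ on $[t_0,t_1]$. By Proposition~\ref{P.energy}, there is $t_2\in(t_0,t_1]$, independent of $h$, such that $q(v,v)\le-c_1$ on $[t_0,t_2]$. Now take $v'=(-\eta,\chi)$ in \eqref{sym}. The transport terms cancel, and Proposition~\ref{P.symbol} gives
\[
\frac d{dt}(\eta,\chi)=q((0,\chi),(0,\chi))-q((\eta,0),(\eta,0))=2G_h(\chi)-q(v,v)+o(1).
\]
Therefore
\begin{equation}\label{virial}
(\eta,\chi)|_{t=t_2}\ge c_1(t_2-t_0)+o(1).
\end{equation}

We show that the left side tends to zero. Let $y'$ be a smooth solution of $\partial_ty'=d\cF(y)y'$. By Lemma~\ref{L.lin}, its value at $t_2$ can be prescribed arbitrarily. Differentiating Theorem~\ref{T.cons} along the family $y+\varepsilon y'$ shows that $Py'$ solves \eqref{LIN} up to $O(h^{2r})$ in $L^2$. Let $\dot y$ be the solution of \eqref{LIN} that corresponds to $v$. It is bounded in $L^2$. As $d^2\sH_h$ is symmetric,
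\[
\frac d{dt}\Omega(\dot y,y')=\frac d{dt}\Omega(\dot y,Py')=O(h^{2r}).
\]
Since $\dot y(t_0)$ tends weakly to zero, so does $\dot y(t_2)$, and in particular $\eta(t_2)$. By \eqref{norms}, $\chi(t_2)$ is bounded in $H^{1/2}$, hence relatively compact in $L^2$. Thus $(\eta,\chi)|_{t=t_2}\to0$, which contradicts \eqref{virial}.
\end{proof}

\section{Approximation of solutions; proof of Theorem~\ref{T.conv}}\label{S7}
\subsection{Consistency revisited}
Since $\fa>0$, we have $a>0$. By Lemma~\ref{L.lin} and Theorem~\ref{T.cons}, the solution of
\[
\partial_ty_1=d\cF(y)y_1+R_h(y),\qquad y_1(0)=0,
\]
is bounded in $C^\infty(\T\times[0,T])$ uniformly in $h$. Put $y^{\rm app}=y+h^{2r}y_1$. Apply Theorem~\ref{T.cons} to the family $y+\varepsilon y_1$. We find that the residual
\begin{align*}
\mathfrak r&:=\cF_h(Py^{\rm app})-\partial_tPy^{\rm app}\\
&\phantom{:}=P\bigl\{\cF(y^{\rm app})-\cF(y)-h^{2r}d\cF(y)y_1+h^{2r}(R_h(y^{\rm app})-R_h(y))\bigr\}
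\end{align*}
is $O(h^{4r})$ in $H^1$. By \eqref{norms}, $|\mathfrak r|_t\lesssim h^{4r}$. Lemma~\ref{L.ell}, with one derivative in $\varepsilon$, also gives
\begin{equation}\label{close}
\br{Y_h(Py^{\rm app})-Y_*}\lesssim h^{2r}.
\end{equation}

\subsection{Completion of the proof}
Let $\dot y=y_h-Py^{\rm app}=(\eta,\dot\psi)$, so that $\dot y(0)=0$. Consider the largest interval $[0,T_h]\subset[0,T]$ on which $y_h$ exists and
\begin{equation}\label{boot}
|\dot y|_t\le h^{7/2}.
\end{equation}
By \eqref{norms} and the inverse inequalities, $\|\dot y\|_{H^1}\lesssim h^{-1}|\dot y|_t$ and $\|\dot y\|_{W^{1,\infty}}\lesssim h^{-2}|\dot y|_t$, since $n\le2$. In particular, the depth stays bounded away from zero.

For $0\le\varepsilon\le1$, let $y_\varepsilon=Py^{\rm app}+\varepsilon\dot y$ and $Y_h(y_\varepsilon)=(\zeta_\varepsilon,\Phi_\varepsilon)$. For $\varphi\in V_h$ vanishing at $s=1$,
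\[
\int_SA(\zeta_\varepsilon)\gS(\Phi_\varepsilon-\Phi_0)\cdot\gS\varphi=\int_S(A(\zeta_0)-A(\zeta_\varepsilon))(\bm c+\gS\Phi_0)\cdot\gS\varphi.
\]
Take $\varphi=\Phi_\varepsilon-\Phi_0-\varepsilon\dot\psi$. As $\gS\Phi_0$ is bounded in $L^\infty L^2$, we get $\|\gS(\Phi_\varepsilon-\Phi_0)\|\lesssim\|\dot y\|_{H^1}$. With \eqref{sob}, \eqref{close} and \eqref{boot}, this yields
\begin{equation}\label{tube}
\br{Y_h(y_\varepsilon)-Y_*}\lesssim h^{2r}+h^{-2}|\dot y|_t\lesssim h^{3/2}.
\end{equation}

Put $\dot y_\varepsilon=(d\cF_h(y_\varepsilon)-d\cF_h(Py))\dot y$, and let $v_\varepsilon=(\eta_\varepsilon,\chi_\varepsilon)$ be its good unknown. By \eqref{schur}, \eqref{Lip} and \eqref{tube},
\[
|\Omega(v_\varepsilon,v')|=\bigl|(q[Y_h(y_\varepsilon)]-q[Y_*])(v,v')\bigr|\lesssim h^{1/2}|\dot y|_t\,\|v'\|_h
\]
for all $v'\in X_h^2$. Take $v'=(0,\eta_\varepsilon)$ and then $v'=(\chi_\varepsilon,0)$, and use \eqref{norms}. We obtain $\|\eta_\varepsilon\|\lesssim|\dot y|_t$ and $\|\chi_\varepsilon\|\lesssim h^{1/2}|\dot y|_t$. Using \eqref{norms} once more, $|\dot y_\varepsilon|_t\lesssim|\dot y|_t$.

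The error satisfies
\[
\partial_t\dot y=d\cF_h(Py)\dot y+\int_0^1\dot y_\varepsilon\,d\varepsilon+\mathfrak r.
\]
Theorem~\ref{T.stab}(i) and Duhamel's formula give
\[
|\dot y(t)|_t\lesssim\int_0^t\bigl(|\dot y(t')|_{t'}+h^{4r}\bigr)\,dt',
\]
and so $|\dot y|_t\lesssim h^{4r}$ on $[0,T_h]$. Since $4r>7/2$, inequality \eqref{boot} is strict for small $h$. The solution of \eqref{FEM} can then be continued, and hence $T_h=T$.

Finally,
\[
\|y_h-Py\|_{W^{1,\infty}}\lesssim h^{2r}+h^{4r-2}\lesssim h^{2r}.
\]
The second estimate of the theorem follows from this and \eqref{approx}. The third follows from the first inequality in \eqref{tube} and Lemma~\ref{L.ell}. \qed

\end{document}
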